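# The Kirillov–Sakamoto path formula from a triangular Gram matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Sakamoto expressed a major index generating function on paths through the Kostka–Macdonald polynomials at $t=1$. We give a short proof directly from the definition of these polynomials. The key observation is that the Gram matrix of the monomial symmetric functions becomes triangular at $t=1$ once its rows are rescaled. We use no duality theorem, norm formula, known specialization, charge statistic or tableau algorithm. A few more lines prove the conjecture of Kirillov and Sakamoto on the statistics $\tau_\mu^{r,1}$.

## 1. Introduction

### The theorem

A *path* is a word in the positive integers. For a composition $\alpha$, with zero parts allowed, let $\mathcal P(\alpha)$ be the set of words in which each letter $a$ occurs $\alpha_a$ times. Following [KS1], put

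$$\operatorname{maj}(w_1\cdots w_L)=\sum_{i=1}^{L-1}(L-i)\,\chi(w_i<w_{i+1}),$$

where $\chi$ is $1$ on true statements and $0$ on false ones. Given a partition $\mu$ and a word $w$ of length $|\mu|$, cut $w$ into consecutive blocks $w_{[1]},w_{[2]},\dots$ of lengths $\mu_1,\mu_2,\dots$. Set

$$\operatorname{maj}^{\mu}(w)=\sum_i\operatorname{maj}(w_{[i]}).$$

Let $K_{\eta\alpha}$ be the Kostka number, that is, the coefficient of $x^\alpha$ in the Schur function $s_\eta$. Let $K_{\eta\mu}(q,t)$ be the Kostka–Macdonald polynomial, defined in §2.

**Theorem 1** ([KS1, Theorem 5.7], [KS2, Theorem 7.1]). *For every composition $\alpha$ and partition $\mu$ of the same size $n$,*

$$\sum_{w\in\mathcal P(\alpha)}q^{\operatorname{maj}^{\mu}(w)}=\sum_{\eta\vdash n}K_{\eta\alpha}\,K_{\eta\mu}(q,1).$$

*Conventions.* In [KS1] the exponent is printed as $\operatorname{maj}_\mu$, and the last line of the proof there uses this symbol for our block statistic. Earlier in that paper the same symbol denotes Haglund's statistic, the sum of $\operatorname{maj}$ over the *columns* of a filling of $\mu$. With that meaning a transpose is needed: for $\mu=(2)$ and $\alpha=(1,1)$ the two sides would otherwise be $2$ and $1+q$. The authors' restatement in [KS2] accordingly has $\operatorname{maj}_{\mu'}$.

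The columns of $\mu'$ have lengths $\mu_1,\mu_2,\dots$. So Haglund's $\operatorname{maj}_{\mu'}$ differs from $\operatorname{maj}^{\mu}$ by a fixed permutation of the $n$ positions, which is a bijection of $\mathcal P(\alpha)$. Theorem 1 is therefore the full statement in either notation.

### Previous proofs

Write $(q)_L=(1-q)\cdots(1-q^L)$. The substance of Theorem 1 is the known factorization

$$\sum_\eta K_{\eta\mu}(q,1)\,s_\eta=\prod_i (q)_{\mu_i}\,h_{\mu_i}\!\left[\frac{X}{1-q}\right].\tag{1}$$

The passage from (1) to words is a classical argument of MacMahon [Mac]. Quoting (1) would thus assume the difficult part. The routes to (1), or to Theorem 1, that I know are the following.

- **Macdonald** [M, VI §8] uses the specialization $P_\mu(x;1,t)=e_{\mu'}$ to treat $q=1$. The symmetry $K_{\eta\mu}(q,t)=K_{\eta'\mu'}(t,q)$ then gives $t=1$. In [M] this symmetry rests on the duality theorem and the formula for the norm $\langle P_\mu,P_\mu\rangle$.
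- **Kirillov and Sakamoto** [KS1] also use the $q=1$ specialization and a symmetry exchanging $q$ and $t$. They reach paths through the Lascoux–Schützenberger charge.
- **Haglund, Haiman and Loehr** [HHL] prove a formula for all $q$ and $t$, using the symmetry of LLT polynomials, superization and two sign-reversing involutions. Together with the $q,t$-symmetry, it implies Theorem 1. Cho and Oh [CO] have another proof of that formula, through the Carlsson–Mellit algebra.
- **Lapointe and Pena** [LP] describe the most direct route I know, and extend it to $m$-symmetric functions. They work at $t=1$ with the scalar product and dual bases, avoiding the $q,t$-symmetry. Their proof of the factorization uses the explicit two-parameter norm formula. Even for ordinary Macdonald polynomials this is a substantial input: in [M, VI §§4–6] it comes after the existence theorem, the duality theorem and the principal specialization formula.

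### What is new

The new step is the proof of Lemma 3 below, the only step that concerns Macdonald polynomials. As in the direct route, we identify the value at $t=1$ by pairing with monomial symmetric functions. But we obtain everything from one triangular matrix:

- its invertibility shows that there is no pole at $t=1$;
- its zero entries give the product form of (1);
- one diagonal entry gives the constant, in place of the norm formula.

As a result, no theorem about Macdonald polynomials is needed, not even the polynomiality of $K_{\eta\mu}(q,t)$. The only inputs are the definition, Cramer's rule, and two textbook facts about the bases $m$, $p$ and $h$ that involve neither $q$ nor $t$.

We also prove the following. For $r\ge1$ put

$$\tau^{r}(w_1\cdots w_L)=L\,\chi(r<w_1)+\operatorname{maj}(w_1\cdots w_L),\qquad \tau^r_\mu(w)=\sum_i\tau^r(w_{[i]}).$$

This is the statistic $\tau^{r,1}_\mu$ of [KS2]. For $r=1$ it is the tau statistic of the box-ball system.

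**Theorem 2.** *For $\alpha,\mu$ as in Theorem 1 and every $r\geq1$,*

$$q^{-\sum_{a>r}\alpha_a}\sum_{w\in\mathcal P(\alpha)}q^{\tau^r_\mu(w)}=\sum_{\eta\vdash n}K_{\eta\alpha}\,K_{\eta\mu}(q,1).$$

This is [KS2, Conjecture 7.2], and the case $r=1$ is [KS1, Conjecture 5.8]. Both are stated with $\tilde K_{\eta\mu}(q,t)=t^{\sum_i(i-1)\mu_i}K_{\eta\mu}(q,t^{-1})$, which agrees with $K_{\eta\mu}(q,t)$ at $t=1$. I know of no earlier proof.

## 2. Definitions

We work with symmetric functions over $\mathbb Q(q,t)$, in the notation of [M]. All partitions have size $n$, and $<$ denotes the lexicographic order, a total order with least element $(1^n)$. For a partition $\rho$, let $\ell(\rho)$ be its number of parts and $u_\rho$ the product of the factorials of the multiplicities of its parts. Put $z_\rho=u_\rho\prod_i\rho_i$.

Macdonald's scalar product is

$$\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\,z_\rho\,\pi_\rho,\qquad \pi_\rho=\prod_{i=1}^{\ell(\rho)}\frac{1-q^{\rho_i}}{1-t^{\rho_i}}.$$

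The integral form Macdonald polynomials $J_\mu$ are obtained from the monomial basis by Gram–Schmidt orthogonalization:

$$J_\mu\in c_\mu m_\mu+\operatorname{span}\{m_\nu:\nu<\mu\},\qquad \langle J_\mu,m_\lambda\rangle=0\quad(\lambda<\mu).\tag{2}$$

The leading coefficient is

$$c_\mu=\prod_{s\in\mu}\bigl(1-q^{\operatorname{arm}(s)}t^{\operatorname{leg}(s)+1}\bigr),$$

where the arm and leg of a cell count the cells to its right and below it. (The usual definition by dominance order [M, VI §§4, 8] implies (2), since lexicographic order extends dominance. We use only (2).)

Define two $\mathbb Q(q,t)$-algebra homomorphisms, $f\mapsto\phi(f)$ and $f\mapsto f^*$, by

$$\phi(p_k)=\frac{p_k}{1-t^k},\qquad p_k^*=\frac{p_k}{1-q^k}.$$

Thus $f^*=f[X/(1-q)]$ is $f$ evaluated at the variables $x_aq^d$, for $a\ge1$ and $d\ge0$. The Kostka–Macdonald polynomials are defined [M, VI (8.11)] by

$$\phi(J_\mu)=\sum_\eta K_{\eta\mu}(q,t)\,s_\eta.$$

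Finally, write $m_\lambda=\sum_\rho b_{\lambda\rho}\,p_\rho$ with $b_{\lambda\rho}\in\mathbb Q$. The two textbook facts are these.

**(A)** *We have $b_{\lambda\lambda}=1/u_\lambda$. If $b_{\lambda\rho}\ne0$ and $\rho\neq\lambda$, then $\ell(\rho)<\ell(\lambda)$ and $\rho>\lambda$.*

Indeed, multiplying out $p_\lambda$ gives $u_\lambda m_\lambda$ plus multiples of those $m_\rho$ for which $\rho$ arises from $\lambda$ by merging parts. Merging makes a partition shorter and lexicographically larger. Now solve for $m_\lambda$ and use induction on $\ell(\lambda)$.

**(B)** *We have $p_\rho=\sum_\lambda z_\rho\, b_{\lambda\rho}\,h_\lambda$.*

This says that $h$ and $m$ are dual bases for the Hall scalar product [M, I (4.5), (4.7)], in which $p_\rho$ and $m_\lambda$ pair to $z_\rho b_{\lambda\rho}$.

## 3. Proof of Theorem 1

Call an element of $\mathbb Q(q)(t)$ *regular* if it has no pole at $t=1$.

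**Lemma 3.** *The scalar product $\langle J_\mu,m_\lambda\rangle$ is regular, and its value at $t=1$ is $\delta_{\lambda\mu}\prod_i(q)_{\mu_i}$.*

*Proof.* Consider the Gram matrix with rescaled rows,

$$G_{\nu\lambda}=(1-t)^{\ell(\nu)}\langle m_\nu,m_\lambda\rangle=\sum_\rho b_{\nu\rho}\,b_{\lambda\rho}\,z_\rho\,(1-t)^{\ell(\nu)}\pi_\rho .$$

The pole of $\pi_\rho$ at $t=1$ has order $\ell(\rho)$. By (A), every term is therefore regular, and only the term $\rho=\nu$ can survive at $t=1$. Since $b_{\nu\nu}z_\nu=\prod_i\nu_i$, we get

$$G_{\nu\lambda}\big|_{t=1}=b_{\lambda\nu}\prod_i(1-q^{\nu_i}).\tag{3}$$

By (A) again, this is zero for $\lambda>\nu$ and nonzero for $\lambda=\nu$.

Write $J_\mu=\sum_{\nu\le\mu}y_\nu\,(1-t)^{\ell(\nu)}m_\nu$, so that

$$\langle J_\mu,m_\lambda\rangle=\sum_{\nu\le\mu}y_\nu\, G_{\nu\lambda}.\tag{4}$$

The leading coefficient is $y_\mu=c_\mu/(1-t)^{\ell(\mu)}$. If $\mu$ has exactly $k$ rows of some length, their last cells contribute $(1-t)\cdots(1-t^k)$ to $c_\mu$. Divided by $(1-t)^k$, this becomes $k!$ at $t=1$. The other cells of row $i$ have arms $1,\dots,\mu_i-1$. Hence $y_\mu$ is regular and

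$$y_\mu\big|_{t=1}=u_\mu\prod_i(q)_{\mu_i-1}.$$

For $\lambda<\mu$, the sum (4) vanishes by (2), as the lemma requires. These equations form a square linear system for the $y_\nu$ with $\nu<\mu$. Its coefficients and constant terms are regular, and by (3) its determinant is nonzero at $t=1$. By Cramer's rule, every $y_\nu$ is regular.

We may therefore put $t=1$ in (4). For $\lambda>\mu$, every term vanishes by (3). For $\lambda=\mu$, only the term $\nu=\mu$ remains, and it equals

$$u_\mu\prod_i(q)_{\mu_i-1}\cdot\frac1{u_\mu}\prod_i(1-q^{\mu_i})=\prod_i(q)_{\mu_i}.\qquad\blacksquare$$

The second lemma is MacMahon's sorting argument [Mac], familiar from Stanley's theory of $P$-partitions [S, §3.15]. We include its proof. Write $x^w=x_{w_1}\cdots x_{w_L}$.

**Lemma 4.** *We have $(q)_L\,h_L^*=\sum_w q^{\operatorname{maj}(w)}x^w$, summed over all words of length $L$.*

*Proof.* The series $h_L^*$ enumerates multisets of $L$ pairs $(a,d)$ with $a\ge1$ and $d\ge0$, each pair having weight $x_aq^d$. List such a multiset as $(w_1,d_1),\dots,(w_L,d_L)$ by increasing $d$, breaking ties by decreasing letter. The lists that arise are exactly those in which the integers

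$$e_0=d_1,\qquad e_i=d_{i+1}-d_i-\chi(w_i<w_{i+1})\quad(1\le i<L)$$

are all nonnegative. So multisets correspond bijectively to pairs consisting of a word $w$ and a vector $e\in\mathbb Z_{\ge0}^L$. Moreover,

$$d_1+\dots+d_L=\operatorname{maj}(w)+\sum_{i=0}^{L-1}(L-i)\,e_i .$$

Summing over $e$ gives the factor $1/(q)_L$. $\blacksquare$

*Proof of Theorem 1.* Every homogeneous symmetric function $f$ of degree $n$ satisfies

$$\phi(f)=\sum_\lambda\langle f,m_\lambda\rangle\,h_\lambda^* .$$

Indeed, both sides are linear in $f$, and for $f=p_\rho$ the right side is $\pi_\rho\, p_\rho^*=\phi(p_\rho)$ by (B).

Take $f=J_\mu$. The $h_\lambda^*$ do not involve $t$, so Lemma 3 allows us to put $t=1$. Applying Lemma 4 to each block then gives

$$\sum_\eta K_{\eta\mu}(q,1)\,s_\eta=\prod_i(q)_{\mu_i}h^*_{\mu_i}=\sum_{w\in\mathbb Z_{>0}^n}q^{\operatorname{maj}^\mu(w)}x^w .$$

Compare the coefficients of $x^\alpha$. $\blacksquare$

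## 4. Proof of Theorem 2

In $h_L^*$, replace $x_a$ by $qx_a$ for every $a>r$. The result enumerates those multisets in the proof of Lemma 4 that contain no pair $(a,0)$ with $a>r$.

The first pair of the sorted list has the largest letter among the pairs with least $d$. So the restriction says exactly that $e_0=d_1\ge\chi(r<w_1)$. Since $e_0$ carries the weight $q^{Le_0}$, this multiplies the contribution of the word $w$ by $q^{L\chi(r<w_1)}$. Hence, summing over words of length $L$,

$$\sum_w q^{\tau^r(w)}x^w=\Bigl(\sum_w q^{\operatorname{maj}(w)}x^w\Bigr)\Big|_{x_a\mapsto qx_a\ (a>r)} .$$

Multiply these identities for $L=\mu_1,\mu_2,\dots$ and take the coefficient of $x^\alpha$:

$$\sum_{w\in\mathcal P(\alpha)}q^{\tau^r_\mu(w)}=q^{\sum_{a>r}\alpha_a}\sum_{w\in\mathcal P(\alpha)}q^{\operatorname{maj}^\mu(w)} .$$

Theorem 1 completes the proof. $\blacksquare$
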